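\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{\mathbf{S^2}}
\newcommand{\Kd}{\mathbf{K^2}}
\newcommand{\LW}{\mathbf{L^2(W)}}
\newcommand{\Lm}{\mathbf{L^2}(\tilde\mu)}
\newcommand{\Ll}{\mathbf{L^2}(\lambda)}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short existence proof for reflected BSDEs\\ with nonpositive jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
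\maketitle

\begin{abstract}
We give a short proof of the theorem of Choukroun, Cosso and Pham on the existence and approximation of the minimal solution to a BSDE with nonpositive jumps and an upper barrier. One elementary inequality for nonnegative semimartingales replaces the double penalization, the changes of probability and the monotonic limit theorem. The supersolution assumption is not needed, and the assumption on the barrier is weakened. We also find that the reflecting process is absolutely continuous and that the jump components converge strongly in $L^2$. The Brownian components converge in $L^p(d\P\otimes dt)$ for $p<2$, and an example shows that the original statement has to be read with this norm.
\end{abstract}

\noindent{\bf Key words:} BSDE with constrained jumps, reflected BSDE, minimal solution, penalization, Lewy--Stampacchia inequality.

\medskip
\noindent{\bf MSC Classification:} 60H10, 60H30.

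\section{Introduction}

Two kinds of constraints are commonly imposed on the backward stochastic differential equations (BSDEs) of Pardoux and Peng \cite{PP}. A barrier for the component $Y$ leads to the reflected BSDEs of El Karoui et al.\ \cite{EKPPQ}, which describe optimal stopping problems; see \cite{HO} for the case with Poisson noise. A sign condition on the jump component $L$ leads to the equations of \cite{KMPZ} and \cite{KP}, which describe impulse control and control of the volatility.

Choukroun, Cosso and Pham \cite{CCP} imposed the constraints $Y\le U$ and $L\le0$ together, in order to represent controller-and-stopper games. Their equation contains two nondecreasing processes $K^+$ and $K^-$ of opposite effect. Their main theorem \cite[Theorem 3.1]{CCP} states that a minimal solution exists, and that it is the limit of the reflected BSDEs $(Y^m,Z^m,L^m,K^{m,-})$ in which positive jumps are penalized at rate $m$. The proof in \cite{CCP} has two long parts. To bound $K^{m,-}$ uniformly, the barrier is penalized as well, and the doubly indexed equation is linearized and estimated under a family of equivalent probabilities. To pass to the limit, the monotonic limit theorem of Peng \cite{Peng} and Peng and Xu \cite{PX} is extended to Poisson noise, which requires isolating the large jumps of $K^+$ by stopping times. Perninge \cite{Per1,Per2} has since identified $\lim_mY^m$ as a nonlinear Snell envelope for much less regular barriers, without constructing the pair $(K^+,K^-)$. We know of no other proof of the theorem of \cite{CCP}.

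In this paper, both parts are deduced from It\^o's formula for $\eps e^{-D/\eps}$, where $D$ is a nonnegative semimartingale. We first note that the assumptions of \cite{CCP} make $U$ an It\^o process, so that we may subtract it and take $U=0$. When $Y^m$ is on the barrier it cannot jump upwards, so \emph{the penalty vanishes wherever the reflection acts}. The choices $D=-Y^m$ and $D=Y^{m+1}-Y^m$ then give
\begin{equation}\label{intro}
dK^{m,-}_t\;\le\;dK^{m+1,-}_t\;\le\;F(t,0,0,0)_+\,dt,
\end{equation}
where $F$ is the generator. The choice $D=Y^n-Y^m$ shows that $(Z^m)_m$ is Cauchy in $L^1(d\P\otimes dt)$. Finally, $L^m$ converges because the position $Y^m_{t^-}+L^m_t(a)$ after a jump is monotone in $m$. The only result on BSDEs that we quote is the well-posedness of the Lipschitz reflected equation which defines $Y^m$.

Several ingredients have earlier sources. Bounds of Lewy--Stampacchia type for the reflecting process are in \cite[Proposition 4.2]{EKPPQ} and, with jumps, in Cr\'epey and Matoussi \cite[Lemma 3.1]{CM}. The latter is the closest result to \eqref{intro}; what we add is that the bound does not depend on the penalty. The estimate on $Z^n-Z^m$ adapts the truncation argument of Boccardo and Murat \cite{BM} for gradients of solutions to PDEs. We obtain predictability from convex combinations as in \cite{BSV}, and right-continuity as in \cite[Lemma 2.2]{Peng}.

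We recover every assertion of \cite[Theorem 3.1]{CCP}, with one necessary correction. The convergence of $Z^m$ for $p<2$ holds in $L^p(d\P\otimes dt)$, which is also what the argument of \cite{CCP} yields. With the stronger norm that appears in the notation of \cite{CCP}, this clause is false.

Section 2 sets up the equation and reduces it to a zero barrier. Section 3 proves the theorem. Section 4 contains the counterexample for the stronger norm, and Section 5 some closing comments. A standard comparison lemma is proved in the appendix.

\section{Reflected BSDE with nonpositive jumps}

We keep the framework of \cite{CCP}. The horizon $T$ is finite, $W$ is a $d$-dimensional Brownian motion, and $\mu$ is an independent Poisson random measure on $\R_+\times A$ with intensity $\lambda(da)dt$. Here $A\subset\R^q$ is compact and $\lambda(A)<\infty$. The filtration $(\Fc_t)$ is the completed filtration of $(W,\mu)$, and $\Pc$ is its predictable $\sigma$-field. We write $x_+=\max(x,0)$, $\Ll=L^2(A,\lambda)$, and
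\[
\|\phi\|_p=\Big(\E\int_0^T|\phi_t|^p\,dt\Big)^{1/p}
\]
for the norm of $L^p(d\P\otimes dt)$. The following spaces are used:
\begin{itemize}
\item $\Sd$: c\`adl\`ag adapted processes $Y$ with $\|Y\|_{\Sd}^2=\E\sup_{t\le T}|Y_t|^2<\infty$;
\item $\Kd$: predictable nondecreasing $K\in\Sd$ with $K_0=0$;
\item $\LW$: predictable $\R^d$-valued $Z$ with $\|Z\|_2<\infty$;
\item $\Lm$: $\Pc\otimes\Bc(A)$-measurable $L$ with $\E\int_0^T\!\int_A|L_t(a)|^2\lambda(da)dt<\infty$.
\end{itemize}
``A.e.'' refers to $d\P\otimes dt$ or to $d\P\otimes dt\otimes\lambda(da)$. For $\Pc\otimes\Bc(A)$-measurable $\psi\ge0$ we have the compensation formula
\begin{equation}\label{comp}
\E\int_0^T\!\!\int_A\psi_t(a)\,\mu(dt,da)=\E\int_0^T\!\!\int_A\psi_t(a)\,\lambda(da)dt.
\end{equation}
Taking $\psi=1_{\{\Delta K\ne0\}}$ shows that a process $K\in\Kd$ a.s.\ does not jump at the jump times of $\mu$.

The data are a barrier $U\in\Sd$, a terminal value $\xi\in L^2(\Fc_T)$ with $\xi\le U_T$, and a generator $F:\Omega\times[0,T]\times\R\times\R^d\times\Ll\to\R$. The generator is $\Pc\otimes\Bc(\R\times\R^d\times\Ll)$-measurable, satisfies $\|F(\cdot,0,0,0)\|_2<\infty$, and is Lipschitz in $(y,z,\ell)$ with constant $C_F$. Moreover,
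\begin{equation}\label{mono}
F(t,y,z,\ell)-F(t,y,z,\ell')\le C_\gamma\int_A(\ell(a)-\ell'(a))_+\,\lambda(da).
\end{equation}
Inequality \eqref{mono} follows from the monotonicity condition of \cite{CCP}, whose right-hand side is $\int_A(\ell-\ell')\gamma\,d\lambda$ with $0\le\gamma\le C_\gamma$. It implies that $F$ is nondecreasing in $\ell$.

A \emph{solution} is a quintuple $(Y,Z,L,K^+,K^-)\in\Sd\times\LW\times\Lm\times\Kd\times\Kd$ such that, a.s.\ for all $t\in[0,T]$,
\begin{gather}
\begin{aligned}
Y_t={}&\xi+\int_t^TF(s,Y_s,Z_s,L_s)\,ds+(K^+_T-K^+_t)-(K^-_T-K^-_t)\\
&-\int_t^TZ_s\,dW_s-\int_t^T\!\!\int_AL_s(a)\,\mu(ds,da),
\end{aligned}\label{bsde}\\
Y_t\le U_t,\qquad\int_0^T(U_{s^-}-Y_{s^-})\,dK^-_s=0,\label{refl}
\end{gather}
and
\begin{equation}\label{jump}
L\le0\quad\text{a.e.}
\end{equation}
It is \emph{minimal} if $Y\le\tilde Y$ for the first component $\tilde Y$ of every solution.

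\begin{Remark}
Two minimal solutions have the same $Y$ by definition. This process determines $Z$ through its bracket with $W$. It determines $L$ through its jumps at the jump times of $\mu$, by \eqref{comp}. Then \eqref{bsde} determines $K^+-K^-$. So only existence is at issue.
\end{Remark}

Our only further hypothesis is that the barrier is an It\^o process.

\medskip
\noindent{\bf (HU)}\quad $U_t=U_0+\int_0^t\upsilon_s\,ds+\int_0^t\vartheta_s\,dW_s$, with $\upsilon,\vartheta$ predictable and $\|\upsilon\|_2+\|\vartheta\|_2<\infty$.

\medskip
\noindent Two hypotheses are made in \cite{CCP}. The first, {\bf (H0)}, is that \eqref{bsde} and \eqref{jump} can be solved with $K^-=0$. We shall not use it. The second is the following.

\medskip
\noindent{\bf (H1)}\quad $U$ is the pointwise nonincreasing limit of processes $U^k$ of the form {\bf (HU)}, with coefficients $(\upsilon^k,\vartheta^k)$, and for some $p>2$
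\[
\sup_k\int_0^T\E\Big[\esssup_\nu\E^\nu\Big[\sup_{t\le s\le T}\big(|U^k_s|^p+|\upsilon^k_s|^p+|\vartheta^k_s|^p+|F(s,0,0,0)|^p\big)\,\Big|\,\Fc_t\Big]\Big]dt<\infty.
\]
Here $\nu$ ranges over the bounded positive predictable fields, and $\E^\nu$ refers to the Girsanov probability under which $\mu$ has compensator $\nu_t(a)\lambda(da)dt$.

\begin{Lemma}\label{L:H1}
{\bf (H1)} implies {\bf (HU)}.
\end{Lemma}

\begin{proof}
The choice $\nu\equiv1$ shows that $(\upsilon^k,\vartheta^k)_k$ is bounded in $L^2(\Pc,d\P\otimes dt)$. Let $(\upsilon,\vartheta)$ be the weak limit of a subsequence. For fixed $t$, along this subsequence, $U^k_t-U^k_0$ converges weakly in $L^2(\Fc_t)$ to $\int_0^t\upsilon_sds+\int_0^t\vartheta_sdW_s$. It also converges a.s.\ to $U_t-U_0$. The two limits agree a.s., and by right-continuity they agree for all $t$ simultaneously.
\end{proof}

\begin{Remark}[Reduction to $U=0$]\label{R:shift}
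Under {\bf (HU)}, replace $(Y,Z)$ by $(Y-U,Z-\vartheta)$ and keep $L,K^+,K^-$. This turns \eqref{bsde}--\eqref{refl} into the same system with barrier $0$, terminal value $\xi-U_T$ and generator
\[
F(t,y+U_t,z+\vartheta_t,\ell)+\upsilon_t.
\]
The new data satisfy the standing assumptions. The substitution applies equally to the penalized equations below, and it affects neither minimality nor any of the convergences.
\end{Remark}

\section{Existence and approximation by penalization}

For integers $m\ge0$, set
\[
F_m(t,y,z,\ell)=F(t,y,z,\ell)+m\int_A(\ell(a))_+\,\lambda(da).
\]
This generator is Lipschitz and satisfies \eqref{mono} with constant $C_\gamma+m$. We use the following theorem of Hamad\`ene and Ouknine \cite{HO}: \emph{for data as in Section 2, the system \eqref{bsde}--\eqref{refl} with $K^+=0$ has exactly one solution $(Y,Z,L,K^-)$ in $\Sd\times\LW\times\Lm\times\Kd$.} (Their formulation, with a lower barrier and the compensated measure, is reached by subtracting $\int_A\ell\,d\lambda$ from the generator and changing signs.)

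Let $(Y^m,Z^m,L^m,K^{m,-})$ be this solution for the generator $F_m$. Put
\[
f^m_t=F(t,Y^m_t,Z^m_t,L^m_t),\qquad K^{m,+}_t=m\int_0^t\!\!\int_A(L^m_s(a))_+\,\lambda(da)ds,
\]
so that
\begin{equation}\label{pen}
dY^m_t=-f^m_t\,dt-dK^{m,+}_t+dK^{m,-}_t+Z^m_t\,dW_t+\int_AL^m_t(a)\,\mu(dt,da),\qquad Y^m_T=\xi.
\end{equation}
This is the sequence that appears in \cite[Theorem 3.1]{CCP}. The process $Y^{m+1}$ solves \eqref{bsde}--\eqref{refl} with generator $F_m$ and $K^+=K^{m+1,+}/(m+1)$. Hence the comparison Lemma \ref{L:comp} gives
\begin{equation}\label{order}
Y^0\le Y^m\le Y^{m+1}\le U.
\end{equation}

The next lemma is our main tool.

\begin{Lemma}\label{L:key}
Let $D\in\Sd$ be nonnegative and satisfy
\[
dD_t=dV_t+H_t\,dW_t+\int_AG_t(a)\,\mu(dt,da),
\]
where $H\in\LW$, $G\in\Lm$, and $V$ is continuous and adapted, with integrable total variation $|V|_T$. Then:
\begin{itemize}
\item[\rm(a)] $D_{t^-}+G_t(a)\ge0$ a.e.
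\item[\rm(b)] For $0<\eps\le1$, \ $\displaystyle\E\int_0^Te^{-D_t/\eps}|H_t|^2dt\le2\eps\big(1+\lambda(A)T+\E|V|_T\big)$.
\item[\rm(c)] A.e.\ on $\{D=0\}$ we have $H=0$ and $G\ge0$. Almost surely, the measure $1_{\{D_t=0\}}dV_t$ is nonnegative.
\end{itemize}
\end{Lemma}

\begin{proof}
At each atom $(t,a)$ of $\mu$ we have $D_{t^-}+G_t(a)=D_t\ge0$. Applying \eqref{comp} to the indicator of $\{D_{t^-}+G_t(a)<0\}$ gives (a).

Let $N=\mu([0,T]\times A)$ and $s<t$. The jump times of $\mu$ cut $[s,t]$ into at most $N+1$ intervals, inside which $D$ is continuous. On each of them the process $\eps e^{-D/\eps}$ increases by at most $\eps$, because it takes values in $(0,\eps]$. Summing It\^o's formula over these intervals, we get
\begin{equation}\label{exp}
0\le\frac1{2\eps}\int_s^te^{-D_r/\eps}|H_r|^2dr\le\eps(N+1)+\int_s^te^{-D_r/\eps}\,dV_r+\int_s^te^{-D_r/\eps}H_r\,dW_r.
\end{equation}
Taking expectations with $[s,t]=[0,T]$ gives (b).

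The claim on $G$ in (c) follows from (a), and the claim on $H$ follows from (b) as $\eps\to0$. By (b) again, the last term of \eqref{exp} tends to $0$ in $L^2$. Letting $\eps\to0$ in \eqref{exp} therefore yields $\int_s^t1_{\{D_r=0\}}dV_r\ge0$ a.s. By continuity in $(s,t)$, this holds a.s.\ for all $s<t$.
\end{proof}

\begin{Lemma}\label{L:K}
Suppose $U=0$. Then, a.s.\ and as measures on $[0,T]$,
\[
dK^{m,-}_t\le dK^{m+1,-}_t\le F(t,0,0,0)_+\,dt,\qquad m\ge0.
\]
\end{Lemma}

\begin{proof}
If $\Delta K^{m,-}_t>0$, then $\mu$ does not jump at $t$, and $Y^m_{t^-}=0$ by \eqref{refl}. This gives $Y^m_t=\Delta K^{m,-}_t>0$, which is impossible. So $K^{m,-}$ is continuous, and $dK^{m,-}$ is carried by $\{Y^m=0\}$. Write $g^m_t=F_m(t,Y^m_t,Z^m_t,L^m_t)$.

Apply Lemma \ref{L:key}(c) to $D=-Y^m$, for which $dV=g^mdt-dK^{m,-}$. A.e.\ on $\{Y^m=0\}$ we get $Z^m=0$ and $L^m\le0$. On that set the penalty is zero, and $g^m_t=F(t,0,0,L^m_t)\le F(t,0,0,0)$. Hence
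\[
dK^{m,-}_t=1_{\{Y^m_t=0\}}dK^{m,-}_t\le1_{\{Y^m_t=0\}}\,g^m_t\,dt\le F(t,0,0,0)_+\,dt.
\]

Now apply Lemma \ref{L:key}(c) to $D=Y^{m+1}-Y^m$, for which
\[
dV=(g^m-g^{m+1})\,dt+dK^{m+1,-}-dK^{m,-}.
\]
A.e.\ on $\{D=0\}$ we get $Z^{m+1}=Z^m$ and $L^{m+1}\ge L^m$, hence $g^{m+1}\ge g^m$. It follows that $1_{\{D=0\}}dK^{m,-}\le dK^{m+1,-}$. The left-hand side equals $dK^{m,-}$, since $\{Y^m=0\}\subset\{D=0\}$ by \eqref{order}.
\end{proof}

\begin{Theorem}\label{T:main}
Assume {\bf (HU)}, which holds in particular under {\bf (H1)}. Then \eqref{bsde}--\eqref{jump} has a minimal solution $(Y,Z,L,K^+,K^-)$, and as $m\to\infty$:
\begin{itemize}
\item[\rm(i)] $Y^m_t$ increases to $Y_t$ for all $t$, a.s.
\item[\rm(ii)] $L^m\to L$ strongly in $\Lm$. Moreover, $Z^m\to Z$ weakly in $\LW$, and $\|Z^m-Z\|_p\to0$ for all $p\in[1,2)$.
\item[\rm(iii)] $K^{m,+}_t\to K^+_t$ weakly in $L^2(\Fc_t)$ for each $t$, and $K^{m,-}\to K^-$ strongly in $\Sd$.
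\end{itemize}
In addition, $dK^-_t\le\big(F(t,U_t,\vartheta_t,0)+\upsilon_t\big)_+dt$.
\end{Theorem}

\begin{proof}
By Remark \ref{R:shift} we may take $U=0$. The constants $C$ below depend only on the data.

\smallskip
\noindent\emph{Step 1. Monotone limits.}
By \eqref{order}, $Y^m$ increases to a process $Y$ with $Y^0\le Y\le0$ and $Y_T=\xi$. By dominated convergence, $\|Y-Y^m\|_2\to0$.

By Lemma \ref{L:K}, $K^{m,-}$ increases to some $K^-\in\Kd$ with $dK^-_t\le F(t,0,0,0)_+dt$, and $K^--K^{m,-}$ is nondecreasing. Thus $\|K^--K^{m,-}\|^2_{\Sd}=\E|K^-_T-K^{m,-}_T|^2\to0$.

Lemma \ref{L:key}(a), applied to $Y^{m+1}-Y^m$ and to $-Y^{m+1}$, gives
\[
Y^m_{t^-}+L^m_t(a)\le Y^{m+1}_{t^-}+L^{m+1}_t(a)\le0\quad\text{a.e.}
\]
So the sequences $(Y^m_{t^-}+L^m_t(a))_m$ and $(Y^m_{t^-})_m$ are both nondecreasing and nonpositive. Each is dominated by its first term, and therefore converges in $\Lm$. Their difference $L^m$ converges in $\Lm$ to some $L$.

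\smallskip
\noindent\emph{Step 2. Uniform bounds.}
Apply It\^o's formula to $|Y^m|^2$. The Brownian integral is a martingale, since $Y^m\in\Sd$ and $Z^m\in\LW$. We have $Y^mdK^{m,-}=0$ and $-Y^mdK^{m,+}\ge0$, and each jump of $|Y^m|^2$ is at least $-|Y^m_{t^-}|^2$. Using \eqref{comp} and $|Y^m|\le|Y^0|$, we obtain
\[
\|Z^m\|_2^2\le\E|\xi|^2+\lambda(A)\|Y^0\|_2^2+2\|Y^0\|_2\|f^m\|_2.
\]
By Step 1 and the Lipschitz condition, $\|f^m\|_2\le C(1+\|Z^m\|_2)$. Hence $\|Z^m\|_2$ and $\|f^m\|_2$ are bounded. Solving \eqref{pen} for $K^{m,+}_T$, we conclude that
\begin{equation}\label{bound}
\|Z^m\|_2+\|f^m\|_2+\|K^{m,+}\|_{\Sd}+\|K^{m,-}\|_{\Sd}\le C.
\end{equation}

\smallskip
\noindent\emph{Step 3. Convergence of $Z^m$.}
For $n\ge m$, apply Lemma \ref{L:key}(b) to $D=Y^n-Y^m$. Here $H=Z^n-Z^m$, and $\E|V|_T\le C$ by \eqref{bound}. Since $1\le e^{-D/\eps}+D/\eps$, the Cauchy--Schwarz inequality gives
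\[
\|Z^n-Z^m\|_1\le\|e^{-D/\eps}H\|_1+\frac1\eps\|DH\|_1\le C\sqrt\eps+\frac C\eps\|Y-Y^m\|_2.
\]
Letting $m\to\infty$ and then $\eps\to0$ shows that $(Z^m)_m$ is Cauchy for $\|\cdot\|_1$. As it is bounded for $\|\cdot\|_2$, its limit $Z$ belongs to $\LW$, and the convergence holds weakly in $\LW$ and, by H\"older's inequality, for every norm $\|\cdot\|_p$ with $p<2$. By the Lipschitz condition, $f^m\to f:=F(\cdot,Y,Z,L)$ for $\|\cdot\|_1$. By \eqref{bound}, this convergence also holds weakly in $L^2(d\P\otimes dt)$.

\smallskip
\noindent\emph{Step 4. The process $K^+$.}
Define
\[
S_t=Y_0-\int_0^tf_s\,ds+K^-_t+\int_0^tZ_s\,dW_s+\int_0^t\!\!\int_AL_s(a)\,\mu(ds,da),\qquad K^+=S-Y.
\]
Then \eqref{bsde} holds by construction. By \eqref{pen}, $S^m:=Y^m+K^{m,+}$ is given by the same formula as $S$, with an index $m$ on each term. The three integrals are bounded linear maps of their integrands into the Banach space $\Sd$, so $S^m\to S$ weakly in $\Sd$. In particular $K^{m,+}_t\to K^+_t$ weakly in $L^2(\Fc_t)$.

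By Mazur's lemma, for each $j$ some convex combination of $(S^m)_{m\ge j}$ is within $2^{-j}$ of $S$ in $\Sd$. These combinations converge to $S$ uniformly in $t$, a.s. The same combinations of the $Y^m$ lie between $Y^j$ and $Y$. Hence the same combinations of the $K^{m,+}$ converge to $K^+$ for all $t$, a.s. This shows that $K^+$ is predictable, nondecreasing and null at $0$.

Consequently $Y=S-K^+$ has one-sided limits, and $Y_{t^+}\le Y_t$ for $t<T$. On the other hand, $Y_{t^+}\ge Y^m_{t^+}=Y^m_t$ for every $m$, so $Y_{t^+}\ge Y_t$. Thus $Y$ and $K^+$ are c\`adl\`ag, and $Y\in\Sd$, $K^+\in\Kd$.

\smallskip
\noindent\emph{Step 5. Constraints and minimality.}
By Step 1 and \eqref{bound},
\[
\E\int_0^T\!\!\int_A(L_t(a))_+\,\lambda(da)dt=\lim_m\frac1m\,\E K^{m,+}_T=0,
\]
which is \eqref{jump}. The set $\{t:Y_{t^-}<0\}$ is contained in $\{t:Y^m_{t^-}<0\}$, so $dK^{m,-}$ does not charge it. Its $dK^-$-measure is therefore at most $K^-_T-K^{m,-}_T$, which tends to $0$. This proves \eqref{refl}.

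Let $(\tilde Y,\tilde Z,\tilde L,\tilde K^+,\tilde K^-)$ be any solution. Since $\tilde L\le0$, it also solves \eqref{bsde}--\eqref{refl} with generator $F_m$. Lemma \ref{L:comp} gives $Y^m\le\tilde Y$ for all $m$, and so $Y\le\tilde Y$.
\end{proof}

\section{The mode of convergence of the Brownian component}

In \cite{CCP}, the strong convergence of $(Z^m,L^m)$ for $p\in[1,2)$ is stated in spaces $\mathbf{L^p(W)}$ and $\mathbf{L^p}(\tilde\mu)$ with norms
\[
\Big(\E\Big[\Big(\int_0^T|Z_t|^2dt\Big)^{p/2}\Big]\Big)^{1/p}\quad\text{and}\quad\Big(\E\Big[\Big(\int_0^T\!\!\int_A|L_t(a)|^2\lambda(da)dt\Big)^{p/2}\Big]\Big)^{1/p}.
\]
For $L^m$, this is contained in Theorem \ref{T:main}(ii). For $Z^m$, the argument of \cite[Appendix B]{CCP} combines convergence in measure with a bound in $L^2$. That gives $\|Z^m-Z\|_p\to0$, as in our statement, but it does not prevent $|Z^m-Z|^2dt$ from concentrating on short time intervals. We show that such concentration occurs. A related phenomenon, for approximations of the Doob--Meyer decomposition, was found in \cite{DD}.

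\begin{Proposition}
There are bounded data satisfying {\bf (H0)} and {\bf (H1)} such that $Z^m$ does not converge to $Z$ in $\mathbf{L^p(W)}$ for any $p\ge1$.
\end{Proposition}

\begin{proof}
Take $T=d=\lambda(A)=1$, $F=0$ and $U=0$, so that {\bf (H1)} holds. For $k\ge1$, let
\[
h_k=4^{-k},\qquad t_k=1-4h_k,\qquad s_k=t_k+h_k,\qquad\eta_k=1+1_{\{W_{s_k}>W_{t_k}\}}.
\]
Note that $s_k+2h_k=t_{k+1}=1-h_k$. The random set $B=\bigcup_k(s_k,s_k+\eta_kh_k]\subset(0,1)$ is predictable. Let $b_t$ be the Lebesgue measure of $B\cap[0,t]$, and let $J_t$ be the indicator of the event that $\mu$ has no jump time in $B\cap[0,t]$. Set $\xi=-J_1$. This variable is $\Fc_{1^-}$-measurable, so {\bf (H0)} holds with $Z=0$, $L=0$ and $K^+_t=-Y_t=J_11_{\{t=1\}}$.

Let $R^m_t=\E[e^{-m(b_1-b_t)}\,|\,\Fc_t]$. Since $b$ depends only on $W$, martingale representation gives $dR^m_t=m1_B(t)R^m_t\,dt+\zeta^m_t\,dW_t$ with $\zeta^m\in\LW$. By the product rule and uniqueness, the solution of the penalized equation is
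\[
Y^m_t=-J_tR^m_t,\qquad Z^m_t=-J_{t^-}\zeta^m_t,\qquad L^m_t(a)=1_B(t)J_{t^-}R^m_t,\qquad K^{m,-}=0.
\]
For $t<1$ we have $b_1>b_t$, hence $Y_t=\lim_mY^m_t=0$. Therefore $Z=0$.

Now take $m=4^k$. The variable $b_1-b_{t_{k+1}}$ is at most $h_k$ and is independent of $\Fc_{s_k}$. Put $c_k=\E\,e^{-m(b_1-b_{t_{k+1}})}\ge e^{-1}$. Since $B$ does not meet $(t_k,s_k]$,
\[
R^m_{s_k}=c_ke^{-\eta_k},\qquad R^m_{t_k}=c_k\,\frac{e^{-1}+e^{-2}}2.
\]
Also $\E J_{t_k}\ge\P(\mu([0,1]\times A)=0)=e^{-1}$. Thus
\[
\E\Big|\int_{t_k}^{s_k}Z^m_t\,dW_t\Big|=\E\big[J_{t_k}|R^m_{s_k}-R^m_{t_k}|\big]\ge e^{-2}\,\frac{e^{-1}-e^{-2}}2.
\]
By the Burkholder--Davis--Gundy inequality, $\E[(\int_0^1|Z^m_t|^2dt)^{1/2}]$ stays away from $0$ along $m=4^k$. This settles the case $p=1$, and hence every $p\ge1$.
\end{proof}

\section{Conclusion}

For an It\^o barrier, the reflecting processes $K^{m,-}$ are dominated by an explicit absolutely continuous process, whatever the size of the penalty. The two nondecreasing processes can then be handled one after the other, under the single probability $\P$. We have not revisited the dual game formula and the Hamilton--Jacobi--Bellman--Isaacs equation of \cite[Sections 4 and 5]{CCP}. They use the existence theorem through the convergence $Y^m\uparrow Y$, so the example of Section 4 does not affect them.

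\appendix
\section{A comparison lemma}

The proof below is the classical one (compare \cite[Theorem 4.1]{EKPPQ}), adapted to jumps.

\begin{Lemma}\label{L:comp}
Let $(Y',Z',L',K^{\prime+},K^{\prime-})\in\Sd\times\LW\times\Lm\times\Kd\times\Kd$ satisfy \eqref{bsde}--\eqref{refl} with $F_m$ in place of $F$. Then $Y^m\le Y'$.
\end{Lemma}

\begin{proof}
Let $(D,H,G)=(Y^m-Y',Z^m-Z',L^m-L')$ and
$\delta_t=F_m(t,Y^m_t,Z^m_t,L^m_t)-F_m(t,Y'_t,Z'_t,L'_t)$. Then $D_T=0$ and
\[
dD_t=-\delta_t\,dt+dK^{m,-}_t+dK^{\prime+}_t-dK^{\prime-}_t+H_t\,dW_t+\int_AG_t(a)\,\mu(dt,da).
\]
We apply It\^o's formula to $(D_+)^2$, which is allowed because $x\mapsto(x_+)^2$ has a Lipschitz derivative \cite[Section IV.7]{Pro}. On $\{D_{t^-}>0\}$ we have $Y'_{t^-}<U_{t^-}$, so the term in $dK^{\prime-}$ vanishes. The terms in $dK^{m,-}$ and $dK^{\prime+}$ are nonnegative. By convexity, so are the second order corrections at the jump times of these three processes, which are distinct from those of $\mu$. Taking expectations and using \eqref{comp}, we get
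\begin{multline*}
\E(D_t)_+^2+\E\int_t^T\Big(1_{\{D_s>0\}}|H_s|^2+\int_A(D_s+G_s(a))_+^2\,\lambda(da)\Big)ds\\
\le\E\int_t^T\big(2(D_s)_+\delta_s+\lambda(A)(D_s)_+^2\big)ds.
\end{multline*}
On $\{D>0\}$ we have $G_+\le(D+G)_+$. There, the Lipschitz condition and \eqref{mono} give
\begin{align*}
2D\delta&\le2C_FD(D+|H|)+2(C_\gamma+m)D\int_A(D+G)_+\,d\lambda\\
&\le C_mD^2+|H|^2+\int_A(D+G)_+^2\,d\lambda
\end{align*}
for a constant $C_m$. Hence $\E(D_t)_+^2\le(C_m+\lambda(A))\int_t^T\E(D_s)_+^2\,ds$. Gronwall's lemma and right-continuity yield $D\le0$.
\end{proof}

\end{document}
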